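# Particle Dispersion on Random Hetero-Polymers Folding at a Finite Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle that hops between touching monomers of a disordered Gaussian polymer with Rouse or Zimm dynamics, without a mean field approximation for the folding. We prove that Lévy superdiffusion, with its universal dependence on the disorder, occurs if and only if the distance covered is small compared with a crossover length set by the folding rate. Beyond this length the border between normal and enhanced dispersion moves from the Lévy exponent $\mu=2$ to $\mu=1$. For $1<\mu<2$ the motion becomes Gaussian although the jump lengths have infinite variance, and we determine how the diffusion constant scales with the folding rate. For $\mu\le1$ superdiffusion survives, but it is slower than the Lévy law by a power of time.

---

Transport along a substrate that is itself in motion is common in biological cells. A protein bound to DNA slides along the strand and can also transfer to a remote segment that a loop has brought nearby [1]. If monomers at chemical distance $y$ touch with probability $\sim|y|^{-1-\mu}$, $0<\mu<2$, and the conformation is renewed between hops, the result is a Lévy flight, $X(t)\sim t^{1/\mu}$ [2,3]. Brockmann and Geisel [4] added a quenched potential $V$ of variance $V_0^2$. To second order in $\epsilon=\beta V_0/2$ they found that it reduces the generalized diffusion coefficient by the factor $1-\epsilon^2$ for every $\mu<2$. Homogenization theory has since given the exact factor, $\langle e^{-\beta V/2}\rangle^2/\langle e^{-\beta V}\rangle$, for bounded [5] and unbounded [6] ergodic potentials, as well as convergence rates in related models [7]. All these results start from a prescribed jump kernel, which for a polymer is a mean field approximation. Simulations on frozen chains show instead a width growing roughly as $t^{1/2}$ [2]. Schötz, Neher and Gerland [8] studied the crossover between the two behaviors on a dynamic chain by simulation and scaling arguments. The idea of locating it by comparing the relaxation time of a segment with the time needed to cross it is theirs. To our knowledge no limit theorem has been proved for the coupled motion of particle and chain.

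In this Letter we remove the mean field approximation, for all $0<\mu<2$ and any disorder strength. We obtain a necessary and sufficient condition for the universal Lévy law, and we determine for which chains superdiffusion persists at long times.

Let $x\in\mathbb Z$ label the monomers, let $\mathbf R_x\in\mathbb R^3$ be their positions, and measure time in units of the hopping time $\tau$. The Cartesian components of the chain are independent and centered Gaussian, and their normal modes are stationary Ornstein–Uhlenbeck processes. For a linear functional $Y=\sum_x w_xR_x$ of one component, with $\sum_xw_x=0$ and $\hat w_q=\sum_xw_xe^{iqx}$,

$$\langle Y(t)Y(0)\rangle=\int_{-\pi}^{\pi}dq\,g_q\,e^{-\gamma_q|t|}|\hat w_q|^2,\qquad g_q=\frac{\hat q^{-1-2\nu}}{2\pi},\quad\gamma_q=\kappa\hat q^{\,z},\tag{1}$$

where $\hat q=2|\sin(q/2)|$. The folding rate $\kappa=\tau/\tau_g\ge1$ is the ratio of the hopping time to the monomer relaxation time. A segment of $y$ monomers has size $\sim y^\nu$ and relaxes in a time $\sim y^z/\kappa$. We allow $1/3<\nu<1$ and $3\nu\le z\le1+2\nu$. The two ends of the latter range correspond to preaveraged Zimm dynamics and to Rouse dynamics [9,10]. The ordinary Rouse chain has $\nu=1/2$ and $z=2$.

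The potential $V_x$ is stationary, ergodic and independent of the conformation, with $\langle e^{\pm\beta V}\rangle<\infty$. As in Ref. [4], the particle hops from $x$ to $y\neq x$ at the rate

$$\frac{a_y}{a_x}\,\Gamma_{xy}(t),\qquad a_x=\frac{e^{-\beta V_x/2}}{\langle e^{-\beta V}\rangle^{1/2}}.\tag{2}$$

Here $\Gamma_{xy}=1$ if $|x-y|=1$ or $|\mathbf R_x-\mathbf R_y|\le b$, and $\Gamma_{xy}=0$ otherwise. We write $\Gamma_y=\Gamma_{0y}$. The contact probability satisfies $\rho_y=\langle\Gamma_y\rangle\sim\rho_*|y|^{-1-\mu}$ with $\mu=3\nu-1$. Thus $\mu$ ranges over $(0,2)$, and $\mu<2\nu<z$. The coefficient $D$ of the free Lévy flight is defined by $\sum_y\rho_y(1-\cos ky)\sim D|k|^\mu$.

The particle starts at $X(0)=0$, and the potential around it carries the Boltzmann weight $a_0^2$. Brackets denote unweighted averages over potential and conformation. The positive constants $c,C$ depend on $\nu,z,b$ and on fixed auxiliary parameters, but never on $\kappa$ or $V$.

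In terms of the crossover scales

$$n_*=\kappa^{1/(z-\mu)},\qquad t_*=n_*^\mu,\tag{3}$$

our results are as follows. Convergence of processes refers to all finite-dimensional distributions.

**(i)** Let $n\to\infty$, with $\kappa$ depending on $n$ in any way. Then $X(n^\mu t)/n$ converges to a nondegenerate Lévy flight of index $\mu$ if and only if $n/n_*\to0$. The limit has the characteristic function

$$\exp\left[-D\,\frac{\langle e^{-\beta V/2}\rangle^2}{\langle e^{-\beta V}\rangle}\,|k|^\mu t\right].\tag{4}$$

**(ii)** Let $L(t)=n_*(t/t_*)^{1/(2\nu)}$. Then $X(t)/L(t)$ is bounded in probability, uniformly in $\kappa$, $V$ and $t\ge t_*$.

**(iii)** For $1<\mu<2$ and fixed $\kappa$, $X(n^2t)/n$ converges to a Brownian motion of variance $2Kt$, where

$$c\,\langle a^{-2}\rangle^{-1}\,\kappa^{(2-\mu)/(z-\mu)}\le K\le C\,\kappa^{(2-\mu)/(z-\mu)}.\tag{5}$$

**(iv)** For $\mu\le1$ and fixed $\kappa$, $|X(t)|/\sqrt t\to\infty$ in probability. The same holds for $|X(t)|/t^\gamma$ whenever $0<\gamma<1/z$.

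To derive these statements we follow the environment seen from the particle [11]. It is a reversible Markov process with stationary weight $a_0^2$. Since $\langle a_0a_y\rangle\le1$, its mean jump rate is finite. For a function $F$ of the environment, let $F_y$ be the same function seen from monomer $y$, and put $\Delta_yF=e^{iky}F_y-F$. We may take $k>0$. For a given initial environment the mean of $e^{ikX(t)}$ is $e^{-t\mathcal H_k}1$, where $\mathcal H_k$ is self-adjoint for the weight $a_0^2$ and has the quadratic form

$$\mathcal E_k(F)=\langle a_0^2|\nabla F|^2\rangle+\frac12\sum_y\langle a_0a_y\Gamma_y|\Delta_yF|^2\rangle.\tag{6}$$

The gradient acts on the conformation and includes the mobility, so that $|\nabla Y|^2=\int dq\,\gamma_qg_q|\hat w_q|^2$.

The characteristic function of $X(t)$ is $S(k,t)=\langle a_0^2e^{-t\mathcal H_k}1\rangle$. Let $u=s(s+\mathcal H_k)^{-1}1$ and $f(k,s)=\langle a_0^2u\rangle$. Being an average of phase factors, $u$ satisfies $|u|\le1$. The resolvent equation gives

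$$1-f=\min_F\left\{\langle a_0^2|F-1|^2\rangle+\mathcal E_k(F)/s\right\},\qquad\mathcal E_k(u)\le sf(1-f).\tag{7}$$

For $s=1/t$ the spectral theorem gives $0\le S\le f$ and $1-S\le2(1-f)$.

When $k,s\to0$, with any behavior of $\kappa$,

$$\langle Gu\rangle=f\langle G\rangle+o(1)\quad\text{for every integrable }G.\tag{8}$$

Indeed, Eq. (7) implies $\langle a_0a_1|\Delta_1u|^2\rangle\to0$, so every weak-$*$ limit of $u$ is shift invariant. The bond vectors are mixing and $V$ is ergodic, so this limit is a constant. Taking $G=a_0^2$ identifies the constant.

Equation (7) bounds $f$ from both sides. If trial functions $F\to1$ in mean square have $\limsup\mathcal E_k(F)/s\le E$, inserting $F/(1+E)$ gives $\liminf f\ge1/(1+E)$. If $\mathcal E_k(u)/s\ge Ef^2-o(1)$, the second relation gives $\limsup f\le1/(1+E)$.

Suppose that this yields $f(k/n,\sigma/T_n)\to\sigma/[\sigma+E(k)]$ for all $\sigma>0$, on some time scale $T_n$. Then the spectral measure of $T_n\mathcal H_{k/n}$ in the state $1$ concentrates at $E(k)$, so $e^{-tT_n\mathcal H_{k/n}}1\to e^{-tE(k)}$ in mean square. By stationarity and the Markov property, $X(T_nt)/n$ then converges to the process with independent increments and characteristic function $e^{-tE(k)}$.

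We need two facts about the chain. The first is local nondeterminism [12]. Let $\psi(x)=\zeta((x-x_0)/h)$, with $h\ge1$ and $\zeta$ smooth and supported in $[-3,3]$. Then

$$\Big|\sum_xw_x\psi(x)\Big|^2\le C\|\zeta\|_{C^2}^2\,h^{-2\nu}\langle Y^2\rangle.\tag{9}$$

To see this, bound the left side by $C\langle Y^2\rangle\int dq\,\hat q^{1+2\nu}|\hat\psi_q|^2$ using the Cauchy–Schwarz inequality. Then use $\hat q^{1+2\nu}\le h^{-1-2\nu}(1+h^4\hat q^4)$ and Parseval's identity. By a *bump* of radius $h$ we mean such a $\psi$ with a fixed $\zeta$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$.

The second fact measures how well the conformations with a given contact represent all conformations. For each $\eta>0$ there are weights $J_y\ge0$, $|y|\ge2$, which depend on the conformation, are attached to the unordered pair $\{0,y\}$, and vanish unless $\Gamma_y=1$. They satisfy

$$\langle J_y^2\rangle\le\frac{1+\eta}{\rho_y},\qquad\sum_{m\le|y|<2m}|\langle(J_y-1)F\rangle|^2\le C\,\frac{m^{1+z}}{\kappa}\langle|\nabla F|^2\rangle\tag{10}$$

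for $m=2,4,8,\dots$ and every function $F$ of the conformation. The proof uses contact correlation functions of the Wilemski–Fixman type [13], with the slowest modes held fixed.

Call a mode slow if $|q|<\delta_0/m$, with $\delta_0$ small. For $w$ supported in $(-2m,2m)$, apply Eq. (9) to $e^{iqx}-1$, smoothly cut off outside that interval. This gives $|\hat w_q|^2\le Cq^2m^{2-2\nu}\langle Y^2\rangle$ for slow $q$. The slow modes therefore carry at most a fraction $C\delta_0^{2-2\nu}$ of the variance of any such $Y$.

Write $\mathbf R_y-\mathbf R_0=\mathbf U_y+\mathbf W_y$ for the slow and fast parts, and let $v_y$ be the variance of a component $W_y$. Let $p_y$ be the contact probability given the slow modes, and set $J_y=\Gamma_y/p_y$. By the symmetry of the contact ball, $p_y\ge\rho_y\exp(-|\mathbf U_y|^2/2v_y)$. For small $\delta_0$ this gives $\langle J_y^2\rangle=\langle1/p_y\rangle\le(1+\eta)/\rho_y$, and also $\langle p_y^{-2}\rangle\le2/\rho_y^2$.

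Now let only the fast modes evolve, and put $M_{yy'}(t)=\langle[J_y(0)-1][J_{y'}(t)-1]\rangle$. Let $r$ be the correlation coefficient of $W_y(0)$ and $W_{y'}(t)$. The joint Gaussian density of the two vectors differs from the product of their densities by at most $Cm^{-6\nu}|r|(1-r^2)^{-3/2}$. Hence

$$|M_{yy'}(t)|\le C|r|(1-r^2)^{-3/2}.$$

With $\ell_t=(\kappa t)^{1/z}$ we have $|r|\le e^{-c(\ell_t/m)^z}$. With $e_y=e^{iqy}-1$ we also have

$$v_y(1-r^2)=\min_{\xi\in\mathbb R}\int_{\rm fast}dq\,g_q\left[e^{-\gamma_qt}|e_y-\xi e_{y'}|^2+(1-e^{-\gamma_qt})\left(|e_y|^2+\xi^2|e_{y'}|^2\right)\right].$$

The bracket is at least $\frac12|e_y-\xi e_{y'}|^2$. A bump at $y$ of radius $\min(m,|y-y'|)$ thus bounds the integral below by $c|y-y'|^{2\nu}$. If $h=\min(\ell_t,m)\ge1$, the term $(1-e^{-\gamma_qt})|e_y|^2$ on $1/h\le|q|\le\pi/h$ also bounds it below by $ch^{2\nu}$. In the remaining case, $y=y'$ and $h<1$, we use $|M_{yy}|\le\langle J_y^2\rangle$. Altogether,

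$$|M_{yy'}(t)|\le C\left(\frac{m}{1+|y-y'|+h}\right)^{1+\mu}e^{-c(\ell_t/m)^z}.$$

The sum over $y'$ is at most $Cm(m/h)^\mu e^{-c(\ell_t/m)^z}$. Because $z>\mu$, its time integral is at most $Cm^{1+z}/\kappa$. This bounds the norm of the symmetric matrix $\int_0^\infty M\,dt$. For any linear combination $G$ of the $J_y-1$, the spectral theorem for the fast dynamics gives

$$|\langle GF\rangle|^2\le\langle|\nabla F|^2\rangle\int_0^\infty dt\,\langle G^*(0)G(t)\rangle.$$

Optimizing the coefficients proves Eq. (10).

A lower bound on the form (6) follows at once. Let $\mathcal E_k^0$ denote that form for $V=0$. For a function $F$ of the conformation, stationarity gives

$$(e^{iky}-1)\langle F\rangle=\langle J_y\Delta_yF\rangle-e^{iky}\langle(J_{-y}-1)F\rangle+\langle(J_y-1)F\rangle.$$

Squaring, summing over $m\le|y|<2m$ and using Eq. (10), we find

$$\mathcal E_k^0(F)\ge\frac{c\,k^2m^2}{m^\mu+m^z/\kappa}\,|\langle F\rangle|^2\qquad(km\le1).\tag{11}$$

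We will apply this to the average $\tilde u$ of $u$ over the potential, for which the Cauchy–Schwarz inequality gives

$$\mathcal E_k^0(\tilde u)\le\langle a^{-2}\rangle\,\mathcal E_k(u).\tag{12}$$

We can now prove the Lévy law in **(i)**. Let $k\to0$ with $kn_*\to\infty$ and $s=\sigma k^\mu$. Since $\langle a_0a_y\rangle$ is bounded and tends to $\langle a\rangle^2$ in Cesàro mean, the constant trial function has

$$\mathcal E_k(1)=\sum_y\rho_y\langle a_0a_y\rangle(1-\cos ky)\sim D\langle a\rangle^2k^\mu.$$

For the opposite bound, let a prime restrict a sum to $\eta\le k|y|\le1/\eta$, and consider

$$I=\frac12{\sum_y}'\rho_y(e^{-iky}-1)\langle a_0a_yJ_y\Delta_yu\rangle={\sum_y}'\rho_y(1-e^{-iky})\langle a_0a_yJ_yu\rangle.\tag{13}$$

The two expressions agree by stationarity. From the first, the Cauchy–Schwarz inequality gives $|I|^2\le(1+\eta)\mathcal E_k(1)\mathcal E_k(u)$.

In the second expression we replace $J_y$ by $1$. Applying Eq. (10) at fixed $V$ and using $\langle a_y^2\rangle=1$, the squared error is at most

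$$C\Big({\sum_y}'\rho_y^2\Big)\frac{k^{-1-z}}{\kappa}\,\mathcal E_k(u)\le C\sigma k^{2\mu}(kn_*)^{\mu-z}=o(k^{2\mu}).$$

By the mean ergodic theorem, $k^{-\mu}\sum_y'\rho_y(1-e^{-iky})a_y\to D_\eta\langle a\rangle$ in mean square, where $D_\eta\to D$ as $\eta\to0$. Equation (8) then gives $I/k^\mu=fD_\eta\langle a\rangle^2+o(1)$. Letting $\eta\to0$, we obtain $\mathcal E_k(u)\ge D\langle a\rangle^2k^\mu f^2-o(k^\mu)$. The two bounds match, and Eq. (4) follows.

The origin of **(ii)** is that every hop is short in Euclidean space, and reversible motion with short steps cannot spread much faster than diffusively [14]. To get the correct dependence on $\kappa$ we apply this idea to the smoothed chain $\bar{\mathbf R}$ made of the modes $|q|<1/n_*$. For an integer $n\ge n_*$ let

$$\Psi(\mathbf r)=\frac{\sum_ye^{iky}\exp(-|\mathbf r-\bar{\mathbf R}_y|/n^\nu)}{\sum_y\exp(-|\mathbf r-\bar{\mathbf R}_y|/n^\nu)},\qquad F=\Psi(\bar{\mathbf R}_0).\tag{14}$$

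Then $\Delta_yF=\Psi(\bar{\mathbf R}_y)-\Psi(\bar{\mathbf R}_0)$. If every distance in Eq. (14) changes by at most $h$, then $\Psi$ changes by at most $2h/n^\nu$. Therefore

$$|\Delta_yF|\le\frac{2|\bar{\mathbf R}_y-\bar{\mathbf R}_0|}{n^\nu},\qquad|\nabla F|^2\le\frac C{n^{2\nu}}\int_{|q|<1/n_*}dq\,\gamma_qg_q\le\frac{Cn_*^{2\nu-\mu}}{n^{2\nu}}.$$

Any linear functional of the chain is a multiple of $\mathbf R_y-\mathbf R_0$ plus an independent part, so conditioning on $\Gamma_y=1$ cannot increase its mean square. We apply this to $\bar{\mathbf R}_y-\bar{\mathbf R}_0$ for $|y|\le n_*$. For $|y|>n_*$ we apply it to the remaining modes, whose contribution cancels $\bar{\mathbf R}_y-\bar{\mathbf R}_0$ up to an error $b$. This gives

$$\langle\Gamma_y|\bar{\mathbf R}_y-\bar{\mathbf R}_0|^2\rangle\le C\rho_yn_*^{2\nu}\min(1,y^2/n_*^2).$$

Summing over $y$, we obtain $t\,\mathcal E_k(F)\le C[L(t)/n]^{2\nu}$.

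It remains to check that $F$ is close to $1$. For $|y|\ge n_*$ the variance of $\bar R_y-\bar R_0$ is at least $c|y|^{2\nu}$. For $A\ge1$, the weights in $F$ with $|y|>An$ thus have total mean at most $CnA^{-\mu}$. By Jensen's inequality the denominator is at least $ne^{-Z}$, where $Z=n^{-1-\nu}\sum_{y=1}^n|\bar{\mathbf R}_y-\bar{\mathbf R}_0|$ has bounded mean. Hence $\langle|F-1|^2\rangle\to0$ as $kn\to0$, uniformly in $n$ and $\kappa$.

In Eq. (7) we now take first $n/L(t)$ large and then $kn$ small. It follows that $S(k,t)\to1$ uniformly as $kL(t)\to0$, which is **(ii)**.

This also completes **(i)**. We have $L(n^\mu t)/n=(n_*/n)^{1-\mu/(2\nu)}t^{1/(2\nu)}$. If $n/n_*$ stays bounded away from zero along a subsequence, any limit of $X(n^\mu t)/n$ grows at most as $t^{1/(2\nu)}$. A Lévy flight grows as $t^{1/\mu}$, which is faster.

We turn to **(iii)**, where $\mu>1$ and hence $z>2$. We will construct a deformed chemical coordinate $\Phi$ which takes the same value at both ends of nearly every long loop, and which changes slowly as the chain folds.

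Fix $\alpha=(z-2)/10$, $\theta=\alpha(\mu-1)/5$, an integer $N\ge1/\theta$, and $\Lambda=68N$. At level $j$ put

$$\lambda=\Lambda^j,\qquad m=\lambda n_*,\qquad\ell=\lceil m\lambda^{-\alpha}\rceil,\qquad\delta=\lambda^{-\theta}.$$

We use the levels $j\ge j_0$, with $j_0$ independent of $\kappa$ and so large that $\ell\le m/(10\Lambda)$. Let $\mathbf Q_x$ be the center of mass of the monomers within chemical distance $\ell$ of $x$. Let $\varphi$ equal $1$ on $[0,1]$ and decrease linearly to $0$ on $[1,2]$, vanishing beyond. Nearly closed loops around $\xi\in\mathbb R$ are detected by

$$\Sigma(\xi)=\frac1{\ell^2}\sum_{x,x'}\varphi\!\left(\frac{|\mathbf Q_{x'}-\mathbf Q_x|}{\ell^\nu\lambda^\theta}\right),\qquad B(\xi)=\min\{1,[\Sigma(\xi)-1]_+\}.$$

The sum runs over $x,x'\in[\xi-3m,\xi+3m]$ with $x'-x\ge m/(2\Lambda)$. By Eq. (9),

$$\langle\Sigma\rangle\le C(m/\ell)^2(\ell/m)^{3\nu}\lambda^{3\theta}\le C\lambda^{-2\theta}.$$

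This smallness is where $\mu>1$ is essential.

The following map collapses the set where $B=1$ and recovers the lost length by a slight stretching:

$$\phi_j(\xi)=\xi-\sup_{h\ge0}\left[\min\left\{\frac{\Lambda m}2,\,(1+\delta)\int_{\xi-h}^{\xi}B\right\}-\delta h\right].\tag{15}$$

Only $h\le H=\Lambda m/(2\delta)$ can contribute. At a fixed lower limit $\xi-h$, the bracket has slope in $[-\delta,1]$. The slope is $1$ where $B=1$ and the cap $\Lambda m/2$ is not reached. Consequently:

(a) $0\le\phi_j'\le1+\delta$ and $0\le\xi-\phi_j(\xi)\le\Lambda m/2$.

(b) $\phi_j(\xi)=\xi$ if $B=0$ on $[\xi-H,\xi]$.

(c) $\phi_j$ is constant on $[\xi,\xi']$ if $B=1$ there and $\int_{\xi-H}^{\xi'}B\le\Lambda m/4$.

Define $\Phi=\lim_j\phi_j\circ\dots\circ\phi_{j_0}$. By (a), the levels below $j$ together move a point to the left by at most $m$. Markov's inequality, applied to the sum over all pairs involved, shows that $B$ vanishes on $[-2m-H,2m]$ except with probability $C(H/m)\lambda^{-2\theta}\le C\lambda^{-\theta}$. This is summable in $j$. By (b) and the Borel–Cantelli lemma, almost surely only finitely many levels move any given point. Thus $\Phi$ exists, and its slope is at most $\prod_j(1+\Lambda^{-j\theta})\le C$. The construction commutes with shifts, so $\Phi(y)=y+\chi_y$ with $\chi=\Phi(0)$.

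We next bound the response of $\Phi$ to folding. Since $0<z-2\nu\le1$,

$$|\nabla(Q_{x'}-Q_x)|^2\le C\int dq\,\gamma_qg_q\min\{1,(q\ell)^{-2}\}\le C\kappa\ell^{2\nu-z}.$$

Uniformly in $\xi$ and in the conformation, it follows that

$$|\nabla\phi_j|\le CH(m/\ell)^2(\kappa\ell^{-z})^{1/2}\le Cn_*^{1-\mu/2}\lambda^{1-z/2+4\alpha}=Cn_*^{1-\mu/2}\lambda^{-\alpha}.$$

Summing over the levels with the chain rule gives

$$|\nabla\chi|^2\le Cn_*^{2-\mu}.\tag{16}$$

To bound the response to hopping, condition on $\Gamma_y=1$ with $m/\Lambda<y\le m$. The lower levels send $0$ and $y$ into $[-m,y]$. By (c), $\Phi(y)=\Phi(0)$ unless one of two exceptions occurs.

The first exception is that $B<1$ somewhere on $[-m,y]$. For $|x|\le\ell$ and $|x'-y|\le\ell$, and given $\mathbf R_y-\mathbf R_0$ in the contact ball, the vector $\mathbf Q_{x'}-\mathbf Q_x$ is Gaussian with bounded mean and variance at most $C\ell^{2\nu}$. Except with probability $C\exp(-c\lambda^{2\theta})$, at least half of these $(2\ell+1)^2$ pairs therefore have $\varphi=1$. Then $\Sigma\ge2$ and $B=1$ on the whole interval.

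The second exception is that $\int_{-m-H}^{y}B>17Nm$. Choose $\xi_1,\dots,\xi_N$ in this range successively, at distance at least $8m$ from the origin and from each other. At each step the excluded length is at most $16Nm$, so the integral of $\prod_iB(\xi_i)$ over such points exceeds $m^N$.

Take one difference $Q_{x'}-Q_x$ from each $\Sigma(\xi_i)$, together with $R_y-R_0$. In any linear combination of these $N+1$ variables, a bump of radius $m/(5\Lambda)$ isolates each coefficient. By Eq. (9) their covariance matrix is at least $cm^{2\nu}$ times the identity. The joint density of the corresponding vectors is thus at most $Cm^{-3\nu(N+1)}$, and

$$\Big\langle\Gamma_y\prod_i\Sigma(\xi_i)\Big\rangle\le C\rho_y\lambda^{-2\theta N}.$$

Since $B\le\Sigma$, the second exception has conditional probability at most $C(H/m)^N\lambda^{-2\theta N}\le C/\lambda$.

For the exceptions, and for hops shorter than those of level $j_0$, we use $|\Phi(y)-\Phi(0)|\le C|y|$. This yields

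$$\sum_y\langle\Gamma_y|\Phi(y)-\Phi(0)|^2\rangle\le Cn_*^{2-\mu}\Big(1+\sum_j\Lambda^{j(1-\mu)}\Big)\le Cn_*^{2-\mu}.\tag{17}$$

The Gaussian limit now follows by a projection argument in the spirit of Ref. [11]. Put $\partial G=(\nabla G,\{G_y-G\})$, and give such pairs the Hilbert norm for which Eq. (6) reads $\mathcal E_0(G)=\|\partial G\|^2$. Let $\Xi=(\nabla\chi,\{\Phi(y)-\Phi(0)\})$. As $\Phi$ does not depend on $V$, Eqs. (16) and (17) give $\|\Xi\|^2\le Cn_*^{2-\mu}$. Define

$$K=\inf_G\|\Xi+\partial G\|^2=\|\Xi_\perp\|^2,\tag{18}$$

where $G$ runs over bounded real functions of finite energy and $\Xi_\perp$ is the part of $\Xi$ orthogonal to all $\partial G$.

Let $s=\sigma k^2$ and $k\to0$. The trial functions $F=e^{ik(\chi+G)}$ tend to $1$ and have $\mathcal E_k(F)\le k^2\|\Xi+\partial G\|^2$. For the opposite bound write $u=e^{ik\chi}G$, now with complex $G$ and $|G|\le1$. Dominated convergence gives

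$$\mathcal E_k(u)^{1/2}=\|\partial G+ikG\,\Xi\|+o(k).$$

The scalar product of $\Xi_\perp$ with $\partial G$ vanishes, and by Eq. (8) its scalar product with $G\,\Xi$ is $fK+o(1)$. Hence $\mathcal E_k(u)\ge Kk^2f^2-o(k^2)$.

The two bounds give $f\to\sigma/(\sigma+K)$, which is the Brownian limit. The upper bound in Eq. (5) is $K\le\|\Xi\|^2$. Moreover, Eq. (7) now gives $\mathcal E_k(u)\le Kk^2f^2+o(k^2)$. Comparison with Eqs. (8), (11) and (12), for $m$ of order $n_*$, gives the lower bound. This proves **(iii)**.

For **(iv)** we show that shortcuts occur on arbitrarily large scales when $\mu\le1$. With $n=10^j$, let $Z_j$ be the number of contacts between $[n,2n]$ and $[4n,5n]$, divided by its mean. Given a contact $(x,y)$, Eq. (9) bounds the probability of another contact $(x',y')$ on the same scale by $C(1+|x-x'|+|y-y'|)^{-3\nu}$. For a contact on a larger scale $n'$ the bound is $Cn'^{-3\nu}$. Since $3\nu\le2$,

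$$\langle Z_j^2\rangle\le Cn^{3\nu-2}\sum_{h=1}^{3n}h^{1-3\nu}\le Cj,\qquad\langle Z_iZ_j\rangle\le C\quad(i\ne j).$$

For every $l\ge2$, the sum $Z=\sum_{j=l}^{l^2}Z_j/j$ therefore has $\langle Z^2\rangle\le C\langle Z\rangle^2$, so it is positive with probability at least $1/C$. With positive probability there are thus contacts $(x,y)$ with $y\ge2x$ and $x$ arbitrarily large.

Let $d_n\le n$ be the least number of hops from $0$ to $n$ within $[0,n]$ in a fixed conformation. Hop counts are stationary, ergodic and subadditive. By Kingman's theorem [15], $d_n/n$ converges almost surely and in mean to a constant $\bar d$. The contacts just found satisfy $d_y\le d_x+1$, which forces $\bar d\le\bar d/2$. Hence $\langle d_n\rangle=o(n)$.

Summing the differences of $e^{ikx}F_x$ along a shortest path and applying the Cauchy–Schwarz inequality gives

$$|e^{ikn}-1|^2\,|\langle F\rangle|^2\le n\langle d_n\rangle\,\mathcal E_k^0(F).\tag{19}$$

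Take $F=\tilde u$, $n=\lceil1/k\rceil$ and $s=\sigma k^2$. By Eqs. (7) and (12) the right side tends to zero, so $f\to0$ by Eq. (8). Hence $S(k/\sqrt t,t)\to0$ for each $k\ne0$. Integration against a Gaussian in $k$ shows that the mean of $\exp[-X(t)^2/2t]$ tends to zero, which is the first claim of **(iv)**. The second follows in the same way from Eq. (11) with $m$ of order $1/k$, which gives $f\to0$ whenever $k\to0$ and $s/k^z\to0$.

These results fix the range of validity of the universal dispersion law of Ref. [4]. It holds at any disorder strength for distances $1\ll n\ll n_*$, with the factor $e^{-\epsilon^2}$ for Gaussian potentials, and on no larger scale. The window can be narrow: for the ordinary Rouse chain it closes after a time of order $\kappa^{1/3}\tau$, and the displacement then grows at most as $t$ rather than as $t^2$. It still grows faster than $\sqrt t$, so the quasi-diffusive scaling seen in simulations [2,8] cannot be the exact asymptotic law in this model. For $\mu>1$ the fast folding survives only in an enlarged diffusion constant, of order $\kappa^{3(2-\mu)/(5-\mu)}$ for Rouse dynamics and $\kappa^{2-\mu}$ for Zimm dynamics. We have not determined the exact growth exponent for $\mu\le1$, and the proofs do not cover explicit excluded volume. For Gaussian chains, at any finite folding rate however large, dispersion is asymptotically superdiffusive exactly when the contact probability decays no faster than the inverse square of the chemical distance.

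---

[1] O. G. Berg, R. B. Winter, and P. H. von Hippel, Biochemistry **20**, 6929 (1981).

[2] I. M. Sokolov, J. Mai, and A. Blumen, Phys. Rev. Lett. **79**, 857 (1997).

[3] M. A. Lomholt, T. Ambjörnsson, and R. Metzler, Phys. Rev. Lett. **95**, 260603 (2005).

[4] D. Brockmann and T. Geisel, Phys. Rev. Lett. **91**, 048303 (2003).

[5] M. Kassmann, A. Piatnitski, and E. Zhizhina, arXiv:1807.04371.

[6] X. Chen, Z.-Q. Chen, T. Kumagai, and J. Wang, arXiv:2003.08581.

[7] X. Chen, Z.-Q. Chen, T. Kumagai, and J. Wang, arXiv:2606.29131; A. Bou-Rabee and P. Dario, arXiv:2604.21143; X. Chen, C. Gu, and J. Wang, arXiv:2604.21162.

[8] T. Schötz, R. A. Neher, and U. Gerland, Phys. Rev. E **84**, 051911 (2011).

[9] M. Doi and S. F. Edwards, *The Theory of Polymer Dynamics* (Oxford University Press, 1986).

[10] A. Amitai and D. Holcman, Phys. Rev. E **88**, 052604 (2013).

[11] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

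[12] S. M. Berman, Indiana Univ. Math. J. **23**, 69 (1973); L. D. Pitt, Indiana Univ. Math. J. **27**, 309 (1978).

[13] G. Wilemski and M. Fixman, J. Chem. Phys. **60**, 866 (1974).

[14] N. Th. Varopoulos, Bull. Sci. Math. **109**, 225 (1985); T. K. Carne, Bull. Sci. Math. **109**, 399 (1985).

[15] J. F. C. Kingman, J. R. Stat. Soc. B **30**, 499 (1968).
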